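# On Quantum Speedups for Symmetric Problems with Pointers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry limits the advantage of quantum over classical query algorithms. The known bounds concern symmetries that move the positions of the input. They do not cover inputs with *pointers*, such as adjacency lists, where a relabeling moves queries and answers together. We describe such relabelings as local domain symmetries and determine how large a speedup they allow. Our main result is that $q$ quantum queries to a randomly relabeled structure can be simulated classically by drawing $O(q^2)$ random elements and exploring to depth $2q$ around them. This classifies all colored many-sorted vocabularies. Either exponential speedups occur, or $R=O(Q^e)$ for an optimal integer $e$ that can be read off from the argument positions. For a single pointer, $e=3$. For adjacency lists of colored bounded-degree graphs, from any class closed under induced subgraphs and disjoint unions, the optimal exponent is two plus the degree of growth of the class.

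## 1 Introduction

Questions about linked data rarely depend on where the records are stored. The length of a list, the cycle type of a permutation and the connectivity of a network all survive a renaming of the nodes. A basic problem in quantum query complexity is to determine which such invariances rule out large quantum speedups (Aaronson and Ambainis 2014; Ben-David et al. 2020).

Much is known when the symmetries permute the positions of an input string. Write $R$ and $Q$ for randomized and quantum query complexity. Chailloux (2019), improving on Aaronson and Ambainis, proved $R=O(Q^3)$ for partial functions invariant under all such permutations. Ben-David et al. (2020) proved $R=O(Q^6)$ for graph properties in the adjacency matrix model, and classified the primitive groups that allow superpolynomial speedups. Optimal exponents are the subject of Huang et al. (2026) and of a recent preprint (arXiv:2612.25043), which finds that they come in even powers.

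Pointers fall outside this theory. Renaming the nodes by $\pi$ turns a pointer table $f$ into $\pi f\pi^{-1}$, which is not a rearrangement of its entries. Ben-David et al. point this out for adjacency lists and exhibit an exponential speedup there, answering a question of Ambainis et al. (2011). This leaves open which pointer symmetries prevent large speedups, and how large the remaining speedups can be. To our knowledge, no general polynomial bound was known even for a single pointer.

In this paper, we answer both questions for colored structures. Section 3 expresses pointer symmetries through the *local domain symmetries* that Devriendt et al. (2016) introduced for model expansion. Section 4 gives a classical simulation that works for every vocabulary. Section 5 derives matching upper and lower bounds on the exponent, first for vocabularies and then for graph classes, and Section 6 concludes. All proofs are in Appendix A.

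## 2 Preliminaries

A *vocabulary* $\Sigma$ is a finite set of function and predicate symbols, each with an arity. A *structure* $I$ has domain $D=\{1,\dots,n\}$. It interprets a function symbol $f/k$ by a map $f^I:D^k\to D$, and a predicate symbol $P/k$ by a map $P^I:D^k\to\Lambda$. As usual in this area, $\Lambda$ is an arbitrary finite alphabet.

A *query* is an expression $S(y_1,\dots,y_k)$ with $S\in\Sigma$ and $y_j\in D$, and its answer is $S^I(y_1,\dots,y_k)$. A quantum query adds the answer to a register, modulo a fixed integer, in superposition over all queries. Idle queries are allowed.

A *property* $F$ is a partial function to $\{0,1\}$ on the structures over one fixed $D$ and $\Lambda$. Both $R(F)$ and $Q(F)$ refer to error $1/3$. Hidden constants may depend on $\Sigma$, but never on $n$ or $\Lambda$. The *exponent* of a family of properties is the infimum of all $\alpha$ such that $R(F)=O(Q(F)^\alpha)$ throughout the family.

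Our lower bounds use two known results.

**Fact 2.1** (Bansal and Sinha 2021; Sherstov et al. 2021). For every $\varepsilon>0$ and every $m$, there is a partial Boolean function $g$ on $m$ bits with $Q(g)=O_\varepsilon(1)$ and $R(g)=\Omega_\varepsilon(m^{1-\varepsilon})$.

**Fact 2.2** (Brassard et al. 2002). If a known fraction $a>0$ of $D$ is marked, a unitary circuit prepares the uniform superposition of the marked elements exactly, using $O(1/\sqrt a)$ tests for being marked.

## 3 Symmetries

One small vocabulary will illustrate each notion.

**Example 3.1.** Let $\Sigma_{\rm list}$ consist of a function symbol $Next/1$ and a predicate symbol $Col/1$. A structure is a collection of records, each with a color and a pointer to a successor. ▽

### 3.1 Symmetry of a property

Following Devriendt et al. (2016), a symbol $S/k$ has *argument positions* $S|1,\dots,S|k$. A function symbol also has an output position $S|0$.

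**Definition 3.2** (Devriendt et al. 2016). Let $A$ be a set of argument positions and $\pi$ a permutation of $D$. The structure $\sigma^A_\pi(I)$ arises from $I$ by applying $\pi$, in every table, to exactly those entries that stand at a position in $A$.

**Definition 3.3 (Invariant property).** A *sorting* $\mathcal A$ is a partition of the argument positions into classes, called *sorts*. We write $[S|j]$ for the sort of $S|j$. A property is *$\mathcal A$-invariant* if its domain and its value are preserved by $\sigma^A_\pi$ for every $A\in\mathcal A$ and every $\pi$.

In the terminology of Devriendt et al., $D$ is an $A$-interchangeable subdomain for every sort $A$. Their local domain symmetry condition supplies a sorting for any first-order theory: put two positions in the same sort whenever the theory connects them.

**Example 3.4** (Example 3.1 continued). The sentence $\forall x:Col(x)\Rightarrow\neg Col(Next(x))$ connects $Next|1$, $Next|0$ and $Col|1$. There is a single sort, and relabeling conjugates $Next$. In contrast, a sentence stating that $Next$ is injective does not connect $Next|0$ to $Next|1$. Inputs and outputs can then be renamed independently, as in the collision problem. ▽

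For a tuple $\pi=(\pi_A)_{A\in\mathcal A}$ of permutations, let $I^\pi$ be the result of applying every $\sigma^A_{\pi_A^{-1}}$ to $I$. Thus
$$P^{I^\pi}(\bar i)=P^I(\bar y),\qquad f^{I^\pi}(\bar i)=\pi_{[f|0]}^{-1}\big(f^I(\bar y)\big),$$
where $y_j$ is the image of $i_j$ under the permutation for the sort of the $j$th argument. We call the arguments of $\pi_A$ *labels* and its values *elements*. The inverse permutation in the second formula is what makes pointers difficult.

### 3.2 Balls and volume

**Definition 3.5 (Ball).** Let $I$ be a structure and $X\subseteq D$. Put $X_A^0=X$ for every sort $A$. The *ball* $\mathrm{Ball}_r(X)$ is the set of queries $S(\bar y)$ with $y_j\in X^r_{[S|j]}$ for all $j$, and
$$X_A^{r+1}=X_A^r\cup\{f^I(\bar y): f(\bar y)\in \mathrm{Ball}_r(X),\ [f|0]=A\}.$$
The *volume* $\mathrm{vol}_F(t,r)$ is the largest size of $\mathrm{Ball}_r(X)$ over all $I$ in the domain of $F$ and all $X$ with $|X|\le t$.

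A classical algorithm can explore a ball with one query per member.

**Example 3.6** (Example 3.4 continued). With a single sort, each $y\in X$ contributes $y,Next(y),\dots,Next^r(y)$. Hence $\mathrm{vol}_F(t,r)\le 2t(r+1)$. ▽

## 4 Classical simulation

In this section, $k\ge1$ is an upper bound on the arities in $\Sigma$. Given a quantum algorithm, let $p(I)$ be its probability of accepting $I^\pi$, averaged over independent uniform permutations $\pi_A$.

**Theorem 4.1 (Simulation).** Consider a quantum algorithm with $q\ge1$ queries, let $0<\varepsilon<1$, and let $t=\lceil 10^4k^2q^2/\varepsilon^2\rceil$. There is a classical algorithm that chooses a random set $X$ of at most $t$ elements, queries only $\mathrm{Ball}_{2q}(X)$, and estimates $p(I)$ within $\varepsilon$ with probability at least $2/3$.

If the quantum algorithm computes an invariant property, then $p(I)\ge2/3$ on its yes-instances and $p(I)\le1/3$ on its no-instances. Taking $\varepsilon=1/7$ gives the following bound.

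**Corollary 4.2.** There is an absolute constant $c$ such that every $\mathcal A$-invariant property $F$ with $Q(F)=q\ge1$ satisfies
$$R(F)\le \mathrm{vol}_F(ck^2q^2,\,2q).$$

**Example 4.3** (Example 3.6 continued). Every conjugation-invariant property of $\Sigma_{\rm list}$-structures has $R=O(Q^3)$. The same holds if $Next$ is promised to be a permutation and both kinds of algorithm may also query its inverse, because the volume is still $O(t(r+1))$. ▽

The closest classical analogue is the canonical tester for bounded-degree graphs, which samples vertices and explores around them (Goldreich and Ron 2011). The quadratic number of samples has a precedent in the simulation of state preparation unitaries by Tang et al. (2025).

The proof has two parts. We first record the elements that the algorithm has touched, and then sample from the remaining ones.

### 4.1 Recording the relabeling

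A *forward call* to $\pi$ is a unitary of the following form. Some control registers select a pair $(A,i)$, or select nothing. The other registers then undergo a unitary that depends on the controls and, if a pair was selected, on $\pi_A(i)$. An *inverse call* selects $(A,y)$ and uses $\pi_A^{-1}(y)$.

A *database* $h$ is a partial injection from labels to elements, viewed as a set of pairs. Let $\mathcal F$ be the Hilbert space with the databases as orthonormal basis. For $i\notin\operatorname{dom}h$, put
$$|h,+_i\rangle=\frac1{\sqrt{n-|h|}}\sum_{y\notin\operatorname{im}h}|h\cup\{(i,y)\}\rangle .$$
The reflection
$$C_i=1-\sum_{h:\,i\notin\operatorname{dom}h}\big(|h\rangle-|h,+_i\rangle\big)\big(\langle h|-\langle h,+_i|\big)$$
exchanges $|h\rangle$ and $|h,+_i\rangle$.

**Definition 4.4 (Compressed circuit).** Add one register $\mathcal F$ per sort, initially $|\emptyset\rangle$. Replace each forward call by $COC$, where:

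- $C$ applies $C_i$ to the database $h_A$ if $(A,i)$ is selected, and is the identity if nothing is selected;
- $O$ performs the call with $h_A(i)$ in place of $\pi_A(i)$, and does nothing if $h_A(i)$ is undefined.

Treat inverse calls in the same way, with the roles of labels and elements exchanged.

**Lemma 4.5.** Suppose a circuit makes $L\ge1$ calls and $n\ge4L$. Its acceptance probability, averaged over $\pi$, is within $4L/\sqrt n$ of that of the compressed circuit.

This construction is the compressed permutation oracle of Carolan (2025), which builds on Zhandry (2019). Its soundness up to order $\sqrt n$ calls is due to Carolan and Majenz (2026). We include a proof of the form we need, using representation theory in the spirit of Rosmanis (2021).

### 4.2 Sampling interchangeable elements

The compressed circuit can acquire a new element in two ways. It can follow a pointer from elements it already holds, or it can create $|h,+_i\rangle$ in a forward call. In the second case all elements outside $\operatorname{im}h$ are interchangeable, and we let a few random ones stand in for all of them. The part of $C_i$ responsible for such creations is
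$$K_i=\sum_{h:\ i\notin\operatorname{dom}h,\ |h|\le n/2}|h,+_i\rangle\big(\langle h|-\langle h,+_i|\big).$$
On a database of size at most $n/2$, the operator $C_i-K_i$ only keeps the database or deletes a pair.

Let $K$ apply $K_i$ to $h_A$ when $(A,i)$ is selected, and be zero when nothing is selected. Let $N_y$ project onto the basis states in which some $(A,i)$ is selected and $h_A(i)=y$.

**Definition 4.6 (Sampled reflection).** For independent uniform $y_1,\dots,y_u\in D$, put
$$\widetilde C=C-K+\frac nu\sum_{j=1}^uN_{y_j}K .$$

**Lemma 4.7.** Let $W$ be a product of operators of norm at most 1, of which $m$ are reflections $C$ of forward calls. Obtain $\widetilde W$ by replacing these by independently sampled reflections. For every unit vector $\psi$, the random variable $\langle\psi|\widetilde W|\psi\rangle$ has mean $\langle\psi|W|\psi\rangle$ and variance at most $(1+4/u)^m-1$.

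The operator $\widetilde C$ is far from unitary, and the vectors it produces can be very long. However, its noise is spread evenly over the interchangeable elements, so little of it points in any fixed direction. With $m=O(q)$ reflections, $u=O(q)$ samples for each suffice. This accounts for the $O(q^2)$ elements in Theorem 4.1.

Unbiased sparsification between queries was also used by Bravyi et al. (2021) to simulate general query algorithms, at a cost that grows with the input length. Here only the creation of elements is sparsified, and the cost is independent of $n$.

## 5 Optimal exponents

We now show that Corollary 4.2 gives the right exponent, both for vocabularies and for graph classes.

### 5.1 Vocabularies

**Definition 5.1 (Sort graph).** The *sort graph* has the sorts as vertices. It has an arc from $[f|j]$ to $[f|0]$ for every function symbol $f$ and every input position $f|j$. A function symbol is *recursive* if one of its arcs lies on a directed cycle.

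The pair $(\Sigma,\mathcal A)$ is *tame* if all recursive symbols are unary and no two of them have the same input sort. It is *colored* if every sort contains the position of a unary predicate symbol.

In the tame case, each strongly connected component $Z$ is a single directed cycle or a vertex without a loop. For a symbol $S$, write $e(S)=\sum_{j\ge1}e([S|j])$. We define $e$ on sorts in topological order of the components:
$$b(Z)=\max\Big(\{2\}\cup\{e(f): f\text{ non-recursive},\ [f|0]\in Z\}\Big),$$
$$e(A)=\begin{cases}b(Z)+1&\text{if }A\in Z\text{ and }Z\text{ is a cycle},\\ b(Z)&\text{if }A\in Z\text{ and }Z\text{ is not a cycle}.\end{cases}$$
Finally, $e(\Sigma,\mathcal A)=\max_{S\in\Sigma}e(S)$.

**Theorem 5.2 (Classification).**

1. If $(\Sigma,\mathcal A)$ is tame, every $\mathcal A$-invariant property satisfies $R=O(Q^{e(\Sigma,\mathcal A)})$.
2. If it is tame and colored, the exponent of these properties is exactly $e(\Sigma,\mathcal A)$.
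3. If it is colored and not tame, then for every $N$ there is an $\mathcal A$-invariant property with $Q=O(N)$ and $R=2^{\Omega(N)}$.

Intuitively, choosing a starting element contributes 2, following a cycle contributes 1, and the contributions of different arguments add up. Like the symmetry condition of Devriendt et al., the criterion is syntactic and requires no inspection of a structure.

| Symbols besides the colors | Exponent |
|---|---|
| none | 2 |
| a $k$-ary predicate | $2k$ |
| one pointer $A\to A$ | 3 |
| one pointer $A\to A$ and a binary predicate on $A$ | 6 |
| pointers $A_j\to A_j$ for $j\le s$ and $A_j\to A_{j+1}$ for $j<s$ | $s+2$ |
| two pointers $A\to A$, or a function $A\times B\to A$ | $\infty$ |

*Table 1. Exponents of some colored vocabularies.*

The first two rows of Table 1 concern permutations of positions. They belong to the line of work cited in Section 1, and we claim no novelty for them. The fifth row shows that with pointers every integer from 3 upward occurs, including the odd ones. Our lower bounds hide a hard string behind an addressing scheme, an idea also used by Ben-David et al. (2020).

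### 5.2 Adjacency lists

A colored graph of maximum degree $\Delta$ is a structure with one sort, a color symbol and $\Delta$ pointers. The $j$th pointer of a vertex gives its $j$th neighbor, or the vertex itself if there is none. For $\Delta\ge2$ this vocabulary is not tame, but a promise on the graph can keep the volume small.

Let $\mathcal C$ be a nonempty class of graphs of maximum degree at most $\Delta$. Its *growth* $\gamma(r)$ is the largest number of vertices within distance $r$ of a vertex in a member of $\mathcal C$. A *$\mathcal C$-property* is a property of colored members of $\mathcal C$ that is invariant under renaming vertices and reordering lists.

**Theorem 5.3.** Every $\mathcal C$-property with $Q=q\ge1$ has $R=O(q^2\gamma(2q))$.

If $\mathcal C$ is closed under induced subgraphs and disjoint unions, then for all $r\ge 1$ and $\varepsilon>0$ some $\mathcal C$-property has $Q=O_\varepsilon(r)$ and $R=\Omega_\varepsilon\big((r^2\gamma(r))^{1-\varepsilon}\big)$. The exponent of the $\mathcal C$-properties is then
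$$2+\limsup_{r\to\infty}\frac{\log\gamma(r)}{\log r}.$$

For such classes, superpolynomial speedups therefore exist exactly when the growth is not polynomially bounded.

**Example 5.4.** Disjoint unions of paths and cycles have exponent 3. Disjoint unions of finite subgraphs of the grid $\mathbb Z^d$ have exponent $d+2$. Forests of maximum degree 3 allow exponential speedups. ▽

For arbitrary graphs of bounded degree, Theorem 5.3 gives $R\le2^{O(Q)}$, independently of $n$. Hence the exponential gap of Ben-David et al. cannot be replaced by a superexponential one. Moreover, every property with a constant-query quantum tester has a constant-query classical tester.

### 5.3 What the classification leaves out

The upper bounds hold with or without colors, but the lower bounds use colors from an alphabet that grows with the instance. Without colors the exponent may be smaller. For instance, for properties of the bare cycle type of a permutation we obtain the upper bound 3, but no matching example.

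The simulation also bounds only queries. We give no useful bound on the time needed to compute the estimate.

## 6 Conclusion

We determined how much quantum speedup is compatible with relabeling symmetry when the input contains pointers. Quantum queries can be replaced by quadratically many random starting points and an exploration of linear depth. The resulting exponent is optimal for every tame colored vocabulary, and for every bounded-degree graph class closed under induced subgraphs and disjoint unions.

Exact exponents for uncolored structures remain open. So does the case where each sort may be permuted only by a proper subgroup of the symmetric group.

## Appendix A Proofs

**Lemma 4.5.** *For $L$ calls and $n\ge4L$, compression changes the average acceptance probability by at most $4L/\sqrt n$.*

*Proof.* Let $H$ have orthonormal basis $|\pi\rangle$, $\pi\in\mathrm{Sym}(D)$, and let $\Pi_{i,y}$ project onto $\pi(i)=y$. The group $\mathrm{Sym}(D)\times\mathrm{Sym}(D)$ acts on $H$ and on $\mathcal F$ by renaming labels and elements. We use the decomposition $H=\bigoplus_{\lambda\vdash n}V_\lambda\boxtimes V_\lambda$, the branching rule and the hook length formula (Sagan 2001).

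For a partition $\mu$ of $\ell\le n/2$, put $\mu[n]=(n-\ell,\mu_1,\mu_2,\dots)$, and let $H_\mu$ be the corresponding summand. By branching, $V_\lambda$ has a nonzero vector fixed by $S_{n-\ell}$ exactly when $\lambda_1\ge n-\ell$. For $\lambda=\mu[n]$, the fixed space has dimension $\dim V_\mu$.

Let $|[h]\rangle\in H$ be the normalized uniform superposition of the permutations extending $h$. The vectors with $\operatorname{dom}h=Y$ form an orthonormal basis of the space fixed by $\mathrm{Sym}(D\setminus Y)$ acting on labels. Hence
$$H_{\le\ell}:=\bigoplus_{|\mu|\le\ell}H_\mu=\operatorname{span}\{|[h]\rangle:|h|\le\ell\}.$$
In particular, $\Pi_{i,y}H_{\le\ell}\subseteq H_{\le\ell+1}$ for $\ell<L$.

We (1) embed $H_{\le L}$ in $\mathcal F$, (2) give a second embedding adapted to a label $i$, (3) compare the two, and (4) add up the errors.

(1) Put $\Phi_\ell\psi=\sum_{|h|=\ell}\langle[h]|\psi\rangle\,|h\rangle$. This map is equivariant, and $\Phi_\ell^\dagger\Phi_\ell$ is the sum of the projectors onto the $\binom n\ell$ fixed spaces just described. By Schur's lemma it is a scalar on $H_\mu$. For $|\mu|=\ell$, taking traces and applying the hook length formula shows that this scalar is
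$$c_n(\mu)=\binom n\ell\frac{\dim V_\mu}{\dim V_{\mu[n]}}=\prod_{j=1}^{\mu_1}\Big(1+\frac{\mu_j'}{a_j}\Big),\qquad a_j=n-\ell-j+1,$$
where $\mu'_j$ is the length of column $j$ of $\mu$.

Define $J=c_n(\mu)^{-1/2}\Phi_{|\mu|}$ on $H_\mu$. The $H_\mu$ are pairwise non-isomorphic and irreducible, so $J$ is an isometry on $H_{\le L}$. It maps the uniform superposition to $|\emptyset\rangle$, and it commutes with exchanging labels and elements.

(2) The space $\Pi_{i,y}H$ is spanned by the bijections from $D\setminus\{i\}$ to $D\setminus\{y\}$. Step (1), with $n-1$ in place of $n$, gives it an isometry of its own. Define $J_i\psi$ by applying this isometry to each $\Pi_{i,y}\psi$, adding the pair $(i,y)$ to every database, and summing over $y$.

Then $J_i$ is an isometry on $H_{\le L}$, and it intertwines $\Pi_{i,y}$ with the projector onto $h(i)=y$. Both $J_i$ and $C_iJ$ are equivariant under the group $G_i=\mathrm{Sym}(D\setminus\{i\})\times\mathrm{Sym}(D)$.

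(3) We claim that
$$\|C_iJ-J_i\|\le2/\sqrt n\quad\text{on }H_{\le L}.\tag{A1}$$
By branching, $H_\mu$ splits under $G_i$ into summands $H_{\mu,\rho}\cong V_{\rho[n-1]}\boxtimes V_{\mu[n]}$, where $\rho$ is $\mu$ or is $\mu$ with one box removed. All these summands are irreducible and pairwise non-isomorphic, so their images under $C_iJ-J_i$ are orthogonal. It therefore suffices to consider a unit vector $\psi\in H_{\mu,\rho}$. Put $\ell=|\mu|$, and note that $a_j>n/2$ for $j\le\ell$.

The vector $\Pi_{i,y}\psi$ has type $\rho[n-1]$ on the label side, so it lies in the $\rho$-summand of $\Pi_{i,y}H$. Let $E_i$ project onto the databases defined at $i$. Then
$$J_i\psi=c_{n-1}(\rho)^{-1/2}E_i\Phi_{|\rho|+1}\psi .$$
Also, directly from the definitions,
$$\langle h,+_i|\Phi_{|h|+1}\psi\rangle=\langle[h]|\psi\rangle\qquad(i\notin\operatorname{dom}h).\tag{A2}$$
We compute $\eta=\langle J_i\psi|C_iJ\psi\rangle$ in two cases.

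*Case $\rho=\mu$.* If $|h|=\ell$ and $h(i)=y$, then $|[h]\rangle$ imposes only $\ell-1$ conditions within $\Pi_{i,y}H$. It is therefore orthogonal to $\psi$. Thus $E_iJ\psi=0$, and
$$C_iJ\psi=c_n(\mu)^{-1/2}\sum_{|h|=\ell,\ i\notin\operatorname{dom}h}\langle[h]|\psi\rangle\,|h,+_i\rangle .$$
By (A2), $\eta=(c_n(\mu)/c_{n-1}(\mu))^{1/2}$. Consequently
$$\eta^2=\prod_j\Big(1-\frac{\mu_j'}{a_j(a_j-1+\mu_j')}\Big)\ge1-\frac{4\ell}{n^2}\ge1-\frac1n .$$

*Case $\rho$ is $\mu$ with a box removed from column $j$.* Now $J_i\psi=(c_n(\mu)/c_{n-1}(\rho))^{1/2}E_iJ\psi$. Since $\psi\perp H_{\le\ell-1}$, equation (A2) shows that $J_i\psi$ is orthogonal to every $|h,+_i\rangle$. It is also supported on databases defined at $i$, so $C_i$ fixes it. Hence $\eta=(c_{n-1}(\rho)/c_n(\mu))^{1/2}$, and
$$\eta^2=1-\frac1{a_j+\mu_j'}\ge1-\frac2n .$$

In both cases $\|(C_iJ-J_i)\psi\|^2=2-2\eta\le2(1-\eta^2)\le4/n$. This proves (A1).

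(4) Purify the random permutations by one copy of $H$ per sort, and write $J$ also for the tensor product of the embeddings. After $j$ calls, the state lies in $H_{\le j}$ in every copy.

Let $U$ be a purified forward call. Let $J_*$ be the controlled isometry that uses $J_i$ on sort $A$ when $(A,i)$ is selected, and uses $J$ everywhere else. Then $OJ_*=J_*U$. For the state $\psi$ before the call, applying (A1) to $\psi$ and to $U\psi$ gives
$$\|COCJ\psi-JU\psi\|=\|OCJ\psi-CJU\psi\|\le4/\sqrt n .$$
Exchanging labels and elements gives the same bound for inverse calls. All other gates commute with $J$. The final states thus differ by at most $4L/\sqrt n$ in norm, and this bounds the difference of the acceptance probabilities. ∎

**Lemma 4.7.** *Sampling $m$ reflections preserves the mean and gives variance at most $(1+4/u)^m-1$.*

*Proof.* Put $T_y=nN_yK$. Since $\sum_yN_yK=K$, we have $\mathbb E_yT_y=K$. Thus
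$$\widetilde C=C+\frac1u\sum_j(T_{y_j}-K)$$
has mean $C$, and independence gives the claim about the mean.

Next, $K_iK_i^\dagger=2\sum_h|h,+_i\rangle\langle h,+_i|$, with the sum over the same $h$ as in $K_i$. On the branch where $(A,i)$ is selected, the operator $\mathbb E_yT_yT_y^\dagger=n\sum_yN_yKK^\dagger N_y$ therefore equals
$$\sum_h\frac{2n}{n-|h|}\sum_{y\notin\operatorname{im}h}|h\cup\{(i,y)\}\rangle\langle h\cup\{(i,y)\}| .$$
The databases in this sum are distinct and $|h|\le n/2$. Hence
$$\mathbb E_yT_yT_y^\dagger\preceq4\cdot 1.\tag{A3}$$

Apply the factors of $\widetilde W$ to $\psi$ one at a time. Let $v$ be the current random vector, and let $\Gamma=\mathbb E\,vv^\dagger-(\mathbb Ev)(\mathbb Ev)^\dagger$ be its covariance. Initially $\Gamma=0$, and $\|\mathbb Ev\|\le1$ throughout. Suppose that $\Gamma\preceq\kappa\cdot1$. Then $\Theta:=\mathbb E\,vv^\dagger\preceq(1+\kappa)\cdot1$.

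A fixed factor of norm at most 1 preserves the bound on $\Gamma$. A fresh sampled reflection changes the covariance to
$$C\Gamma C^\dagger+\frac1u\Big(\mathbb E_yT_y\Theta T_y^\dagger-K\Theta K^\dagger\Big)\preceq\Big(\kappa+\frac{4(1+\kappa)}u\Big)\cdot1,$$
by (A3). Each sampled reflection thus multiplies $1+\kappa$ by $1+4/u$. The variance in question is $\langle\psi|\Gamma|\psi\rangle$ for the final $\Gamma$. ∎

**Theorem 4.1.** *The value $p(I)$ can be estimated within $\varepsilon$ from $\mathrm{Ball}_{2q}(X)$, for a random $X$ of size at most $t=\lceil10^4k^2q^2/\varepsilon^2\rceil$.*

*Proof.* If $n\le t$, take $X=D$, read all of $I$ and compute $p(I)$ exactly. Assume now that $n>t$. We (1) express the algorithm through calls, (2) define the estimate, and (3) show that it depends only on the ball.

(1) We may assume that the algorithm is unitary up to a final measurement, with accepting projector $M$. Add $k$ *element registers* with values in $(\mathcal A\times D)\cup\{\bot\}$, initially $\bot$. A query $S(\bar i)$ to $I^\pi$ is implemented in three stages.

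- *Read.* For $j=1,\dots,k$, make one forward call. If $S$ has a $j$th argument, of sort $A$, the call exchanges $\bot$ and $(A,\pi_A(i_j))$ in element register $j$.
- *Answer.* Do nothing unless the element registers hold a tuple $\bar y$ of the sorts required by $S$. If $S$ is a predicate symbol, add $S^I(\bar y)$ to the answer register. If it is a function symbol, select $([S|0],S^I(\bar y))$ and add the label of this element. This stage is one inverse call.
- *Erase.* Repeat the read stage.

For every $\pi$ this performs the query exactly. The resulting circuit makes $L=(2k+1)q\le3kq$ calls, and only its answer stages depend on $I$.

Let $\widehat U$ be the compressed circuit, $\psi$ its initial state, and $W=\widehat U^\dagger M\widehat U$. Since $n>t\ge4L$, Lemma 4.5 gives
$$|\langle\psi|W|\psi\rangle-p(I)|\le 4L/\sqrt n\le\varepsilon/2 .$$

(2) The reflections are self-adjoint, so $W$ contains $m=8kq$ reflections of forward calls. Sample each independently with $u=\lceil96m/\varepsilon^2\rceil$, and let $X$ be the set of all sampled elements. Then $|X|\le mu\le t$.

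By Lemma 4.7, $\xi=\langle\psi|\widetilde W|\psi\rangle$ has mean $\langle\psi|W|\psi\rangle$ and variance at most
$$\exp(4m/u)-1\le8m/u\le\varepsilon^2/12 .$$
By Chebyshev's inequality, $\operatorname{Re}\xi$ is within $\varepsilon$ of $p(I)$ with probability at least $2/3$.

(3) Compute $\widetilde W\psi$ one factor at a time. Each call adds at most one pair to a database, so all databases that occur have size at most $2L\le n/2$.

We claim that after $r$ answer stages, every basis state with nonzero coefficient has the following property: each element of sort $A$, whether in an element register or in $\operatorname{im}h_A$, lies in $X^r_A$. Initially there are no elements. The factors act as follows.

- The algorithm's own gates and $M$ touch neither the element registers nor the databases.
- In a sampled reflection, $C-K$ adds no element, and $N_{y_j}K$ adds only $y_j\in X$.
- The middle factor of a forward call copies an element from a database to a register of the same sort, or erases it from the register.
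- An answer stage consults $I$ at a query $S(\bar y)\in\mathrm{Ball}_r(X)$. Its reflections change only pairs whose element is $S^I(\bar y)$, and this element lies in $X^{r+1}_{[S|0]}$.

The same applies to the inverses of these factors, which proves the claim. There are $2q$ answer stages in $W$, so the answers on $\mathrm{Ball}_{2q}(X)$ determine $\xi$. ∎

The lower bounds for vocabularies share one construction. All terms and atoms below respect the sorts.

**Lemma A.1.** *Let $(\Sigma,\mathcal A)$ be colored, and fix $t$ variables of each sort. Suppose there are $m$ distinct atoms with the same predicate symbol $P$, each with at most $\ell$ symbol occurrences and at most $w$ distinct variables. Then for every $\varepsilon>0$ some $\mathcal A$-invariant property has $Q=O_\varepsilon(w\sqrt t+\ell)$ and $R=\Omega_\varepsilon(m^{1-\varepsilon})$.*

*Proof.* Let $\mathcal T$ consist of all variables and all terms occurring in the atoms, and put $n=2t|\mathcal T|$. Separately for each sort, choose disjoint subsets of $D$ to *represent* its terms: $|\mathcal T|$ elements for each variable, and one element for each other term.

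For $z\in\{0,1\}^m$, define a structure $I(z)$ whose predicate values are pairs of a name and a bit.

- If $\bar y$ represents $\bar\tau$ and $f(\bar\tau)\in\mathcal T$, then $f(\bar y)$ is the element representing $f(\bar\tau)$. All other function values are 1.
- In each sort, the name in the color of $y$ is the variable that $y$ represents, if there is one.
- If $\bar y$ represents the arguments of the $a$th atom, the bit in $P(\bar y)$ is $z_a$.

All other names and bits are 0.

Given any relabeling of $I(z)$, a quantum query to $z_a$ can be performed as follows. For each variable of the $a$th atom, prepare the uniform superposition of its representatives. They are recognized by their color and form a fraction $1/(2t)$ of $D$, so Fact 2.2 gives cost $O(\sqrt t)$. Evaluate the atom with $\ell$ queries, copy the bit, and undo the computation. The bit does not depend on the representatives, so the work registers are restored exactly. Padding with idle queries makes the circuit work in superposition over $a$.

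Take $g$ from Fact 2.1, and let $F$ have value $g(z)$ on all relabelings of $I(z)$, for $z$ in the domain of $g$. This is well defined, because a relabeling determines $z$. The circuit above gives the bound on $Q(F)$. Each entry of $I(z)$ depends on at most one bit of $z$, so $R(F)\ge R(g)$. ∎

**Theorem 5.2.** *Tame vocabularies satisfy $R=O(Q^{e(\Sigma,\mathcal A)})$. For colored vocabularies this exponent is optimal in the tame case, and exponential speedups occur otherwise.*

*Proof.* (1) Let $|X|=O(q^2)$ and $r=2q$. We show that $|X^r_A|=O(q^{e(A)})$, by induction over the components.

Let $A$ lie in the component $Z$. Every member of $X_A^r$ arises by applying at most $r$ recursive symbols to an *entry* of some sort in $Z$. An entry is a member of $X$ or a value of a non-recursive symbol. The arguments of such a symbol come from earlier components, so there are $O(q^{b(Z)})$ entries.

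If $Z$ is not a cycle, no recursive symbol applies. If it is a cycle, the sequence of recursive symbols is determined by the sort of the entry and its length, which costs a factor $r+1$. This completes the induction.

The ball therefore contains $O(q^{e(S)})$ queries with symbol $S$, and Corollary 4.2 applies.

(2) For a function symbol $f$ we have $e(f)\le e([f|0])$, and the color symbol of $[f|0]$ attains the latter value. Hence $e=e(\Sigma,\mathcal A)$ is attained by a predicate symbol $P$.

Take $N^2$ variables per sort, and consider all terms that never apply more than $|\mathcal A|N$ recursive symbols in a row. By induction over the components, these terms have $O(N)$ symbol occurrences and $O(1)$ variable occurrences.

The same induction gives $\Omega(N^{e(A)})$ terms of each sort $A$. Indeed, some sort in the component $Z$ of $A$ has $\Omega(N^{b(Z)})$ terms that are variables or have a non-recursive outermost symbol. If $Z$ is a cycle, each of them extends along the cycle to at least $N$ terms of sort $A$, and all these terms are distinct.

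There are thus $\Omega(N^e)$ atoms with symbol $P$. Lemma A.1 gives properties with $Q=O_\varepsilon(N)$ and $R=\Omega_\varepsilon(N^{e(1-\varepsilon)})$. No exponent below $e$ is therefore valid.

(3) Take three variables per sort. A directed cycle through a sort $A$ defines a term of sort $A$ with one hole of sort $A$: apply the symbols along the cycle, and fill their other arguments with variables. We construct two such terms $\alpha$ and $\beta$ that differ at the symbol applied directly to the hole.

- If some recursive symbol has arity at least 2, start a cycle with it. Fill one of its other arguments with the first variable of the appropriate sort in $\alpha$, and with the second in $\beta$.
- Otherwise, two recursive symbols share an input sort. Start a cycle with each of them.

Reserve the third variable of sort $A$ for the hole. Applying the words in $\{\alpha,\beta\}^N$ to it gives $2^N$ terms of size $O(N)$. They are distinct, because the word can be read off by moving outward from the reserved variable.

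Apply Lemma A.1 to these terms and the color symbol of $A$, with $\varepsilon=1/2$. It gives $Q=O(N)$ and $R=\Omega(2^{N/2})$. ∎

**Theorem 5.3.** *Every $\mathcal C$-property has $R=O(Q^2\gamma(2Q))$. If $\mathcal C$ is closed under induced subgraphs and disjoint unions, the exponent is $2+\limsup_r\log\gamma(r)/\log r$.*

*Proof.* We have $\mathrm{vol}_F(t,r)\le(\Delta+1)\,t\,\gamma(r)$, so Corollary 4.2 gives the upper bound.

For the lower bound, choose a ball of radius $r$ with $\gamma(r)$ vertices in a member of $\mathcal C$. The subgraph $G$ that it induces belongs to $\mathcal C$ and has diameter at most $2r$. Take $r^2$ disjoint copies of $G$. For a string $z$ of $m=r^2\gamma(r)$ bits, give vertex $v$ of copy $a$ the color $(a,v,z_{a,v})$.

A quantum query to $z_{a,v}$ proceeds in three steps.

1. Prepare the uniform superposition of the vertices of copy $a$. By Fact 2.2, this costs $O(r)$ queries.
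2. Read the color of the current vertex and walk to $v$ along a fixed shortest path in $G$. Each of the at most $2r$ steps takes $O(\Delta)$ queries, since the correct neighbor is recognized by its color.
3. Copy the bit and undo the computation.

This works for every naming of the vertices and every order of the lists. As in Lemma A.1, Fact 2.1 now gives a $\mathcal C$-property with $Q=O_\varepsilon(r)$ and $R=\Omega_\varepsilon(m^{1-\varepsilon})$.

Let $r$ run along a sequence that attains the limit superior, and let $\varepsilon$ tend to 0. This shows that the exponent is at least the stated value, and the upper bound shows that it is at most this value. ∎
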